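\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\Q_p/\Z_p}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gk}[1]{\tilde{\mathcal{E}}_{#1}}
\newcommand{\tk}{D^{[1,n]}_F}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\HH}{\mathrm{H}}

\title{Tate Kernels and the Gross Kernel: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $F$ a number field containing $\mu_p$.
Hutchinson proved that, under the Gross--Jaulent conjecture for $(F,p)$,
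the generalised Tate kernel $\tk$ is naturally isomorphic to $\gk{F}/p^n$,
where $\gk{F}$ is the Gross kernel. We give a short proof which uses no
class field theory. It consists in extending the Gross map to a
Galois-invariant homomorphism on the cyclotomic $\Z_p$-extension of $F$.
Without the conjecture, the same argument exhibits $\tk$ as a subgroup of
$\gk{F}/p^n$ with quotient $(\Z/p^n)^{\delta_F}$, where $\delta_F$ is the
Gross defect.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $F$ be a number field containing $\mu_p$, and
let $S$ be the set of primes of $F$ above $p$. Put
$F_\infty=F(\mu_{p^\infty})$ and fix a topological generator $\gamma$ of
$\Gamma=\Gal(F_\infty/F)$.

Building on Greenberg, \cite{gr}, and on Assim and Movahhedi, \cite{am},
Hutchinson attaches to $F$ in \cite{hut} a family of Tate kernels
$D^{[i,n]}_F$ and uses them to bound capitulation kernels in \'etale
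$K$-theory. His main theorem (\cite{hut}, Theorem 2.9 and Corollary 2.12)
identifies the member $i=1$ of the family: if the Gross--Jaulent conjecture
holds for $(F,p)$, then
\[
\tk\cong\gk{F}/p^n\quad\mbox{for all }n\geq 1.
\]
Our purpose is to give an elementary proof of this theorem.

The group $\tk$ is defined in terms of a certain Kummer radical
$\NN\subset F_\infty^\times\otimes\QZ$, and the problem is to relate $\NN$ to
the Gross kernel. Earlier proofs first describe $\NN$ by means of units at the
top of the cyclotomic tower, and then descend. Hutchinson starts from the
inclusion of $\NN$ in $\varinjlim\gk{F_m}\otimes\QZ$, which Kolster,
\cite{kol}, Theorem 2.3, obtained by idelic methods (see also Kuz'min,
\cite{kuz}). He controls the descent with Jaulent's genus formula for
logarithmic class groups, \cite{jlog}. Movahhedi and Nguyen Quang Do,
\cite{mn}, Proposition 1.7 and Lemma 2.4, give another proof. It rests on two
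theorems of Kuz'min: the freeness, modulo roots of unity, of the Iwasawa module
of norm-coherent $S$-units, and the exact sequence comparing global with local
universal norms.

We need no description of $\NN$, and we use none of these results. They are
replaced by two observations:
\begin{enumerate}
\item\label{one} $\NN=(\gamma-1)\NN$, simply because $\NN$ is by definition
dual to a torsion-free Iwasawa module.
\item\label{two} The Gross map extends to a $\Gamma$-invariant homomorphism
$F_\infty^\times\to\Z_p^S$.
\end{enumerate}
Together they show that the extended Gross map, tensored with $\QZ$, kills
$\NN$. A comparison of ranks then finishes the proof. The only tools required
are Kummer theory, the $S$-unit theorem, the finiteness of the class group and
the basic algebra of Iwasawa modules.

The ingredients are not new when taken separately. Up to normalisation, the
homomorphism in (\ref{two}) is assembled from Jaulent's logarithmic valuations,
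\cite{jlog}, and its kernel on $F_\infty^\times\otimes\QZ$ is closely related
to the Hilbert radical of \cite{jkum}. The contribution of this note is the
combination of (\ref{one}) and (\ref{two}), which we have not seen used for
this purpose.

Section \ref{sec:def} contains the definitions and two standard lemmas, whose
proofs we include. In section \ref{sec:main} we establish (\ref{two}) and prove
the theorem. We also recover Kolster's inclusion as a consequence.

\textit{Notation:} We write $A[n]$, $A/n$ and $\Div(A)$ for the $n$-torsion
subgroup, the quotient by $n$th multiples and the largest divisible subgroup of
an abelian group $A$. The Pontryagin dual of a $\Z_p$-module $A$ is $A^*$, and
$A(i)$ is the $i$th Tate twist. Tensor products of $\Z_p$-modules are taken
over $\Z_p$. We put $F_m=F(\mu_{p^m})$, $\Gamma_m=\Gal(F_\infty/F_m)$ and
$\Lambda=\Z_p[[\Gamma]]=\Z_p[[T]]$, where $T=\gamma-1$. The group of $p$-power
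roots of unity of $F$ is $\mu(F)$, the number of complex places is $r_2$, and
$\log_p$ is the $p$-adic logarithm with $\log_pp=0$.

\section{The Tate Kernel and the Gross Kernel}\label{sec:def}

Let $X=\Gal(M/F_\infty)$, where $M$ is the largest abelian pro-$p$ extension of
$F_\infty$ unramified outside $p$, and let $\tilde X$ be the quotient of $X$ by
its $\Lambda$-torsion submodule. Kummer theory gives $\Gamma$-modules
\[
\NN=\Hom(\tilde X,\mu_{p^\infty})\ \subset\ \M=\Hom(X,\mu_{p^\infty})
\ \subset\ \K=F_\infty^\times\otimes\QZ,
\]
where homomorphisms are continuous. For $n\geq1$ let
\[
q_n:F^\times/p^n\to\K,\qquad a\mapsto a\otimes p^{-n}.
\]
The Tate kernel in question is
\[
\tk=q_n^{-1}\bigl(\Div(\NN^\Gamma)\bigr).
\]

\begin{rem}
In \cite{hut} the preimage is first taken in $(F_n^\times/p^n)^{G}$, where
$G=\Gal(F_n/F)$, and this group is then identified with $F^\times/p^n$. The
identification is inflation--restriction. Indeed $G$ is cyclic and, $p$ being
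odd, the norm maps $\mu_{p^n}$ onto $\mu_{p^n}^G$. So $\HH^2(G,\mu_{p^n})=0$,
and $\HH^1(G,\mu_{p^n})$, which has the same order, vanishes too.
\end{rem}

Let $U$ be the group of $S$-units of $F$ and let $\U=U\otimes\Z_p$. Define
\[
\ell:F^\times\to\Z_p^S,\qquad
\ell(a)=\bigl(\log_p\Nm_{F_v/\Q_p}(a)\bigr)_{v\in S}.
\]
The Gross map $g:\U\to\Z_p^S$ is the $\Z_p$-linear extension of $\ell|_U$, and
the Gross kernel is $\gk{F}=\mathrm{Ker}(g)$. The Gross defect $\delta_F$ is
defined by
\[
\mathrm{rank}_{\Z_p}\,\gk{F}=r_2+\delta_F,
\]
and the Gross--Jaulent conjecture for $(F,p)$ states that $\delta_F=0$.

Since $\U/\gk{F}$ is torsion-free, we may write
\begin{equation}\label{eq:split}
\U=\gk{F}\oplus W,\qquad\mbox{with $W$ free and $g$ injective on $W$.}
\end{equation}
Moreover $U$ is a direct summand of $F^\times$, because $F^\times/U$ is a free
abelian group. We therefore have inclusions
\begin{gather*}
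\gk{F}/p^n\subset\U/p^n=U/p^n\subset F^\times/p^n,\\
\gk{F}\otimes\QZ\subset\U\otimes\QZ=U\otimes\QZ\subset F^\times\otimes\QZ.
\end{gather*}

The next two lemmas are well known; compare Iwasawa, \cite{iwa}, Greenberg,
\cite{gr}, and Jaulent, \cite{jkum}, Proposition 1.2.

\begin{lem}\label{lem:kummer}
The natural map $F^\times\otimes\QZ\to\K^\Gamma$ is an isomorphism. It
identifies $U\otimes\QZ$ with a subgroup of finite index in $\M^\Gamma$.
\end{lem}

\begin{proof}
The map is the restriction
$\HH^1(F,\mu_{p^\infty})\to\HH^1(F_\infty,\mu_{p^\infty})^\Gamma$. It is
bijective because
$\HH^1(\Gamma,\mu_{p^\infty})=\mu_{p^\infty}/(\gamma-1)\mu_{p^\infty}=0$ and
$\Gamma\cong\Z_p$ has cohomological dimension $1$.

The $p$-power roots of $S$-units lie in $M$, so $U\otimes\QZ\subset\M^\Gamma$.
Conversely, let $a\otimes p^{-k}\in\M^\Gamma$ with $a\in F^\times$. A $p^k$th
root of $a$ lies in $M$, and $M/F$ is unramified outside $p$. Hence the
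$S$-ideal $(a)$ is of the form $\mathfrak{b}^{p^k}$. Sending $a\otimes p^{-k}$
to the class of $\mathfrak{b}$ defines a homomorphism from $\M^\Gamma$ to the
finite $S$-class group, with kernel $U\otimes\QZ$.
\end{proof}

We use the classical fact that $X$ is a finitely generated $\Lambda$-module of
rank $r_2$ (Washington, \cite{wash}, Theorem 13.31). Remark \ref{rem:rank}
recalls how it follows from Lemma \ref{lem:kummer}.

\begin{lem}\label{lem:N}
We have $(\gamma-1)\NN=\NN$ and $\Div(\NN^\Gamma)\cong(\QZ)^{r_2}$.
\end{lem}

\begin{proof}
Let $Y=\NN^*=\tilde X(-1)$. Twisting changes the action of $\Lambda$ by a ring
automorphism, so $Y$ is finitely generated and torsion-free of rank $r_2$. In
particular $T$ is injective on $Y$, and dually $\gamma-1$ is surjective on
$\NN$.

The localisation $\Lambda_{(T)}$ is a discrete valuation ring with residue field
$\Q_p$, so $Y_{(T)}$ is free of rank $r_2$ over it. Thus the finitely generated
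$\Z_p$-module $Y/TY$ has rank $r_2$. Its dual is $\NN^\Gamma$.
\end{proof}

\begin{rem}\label{rem:rank}
Apply Lemma \ref{lem:kummer} and the $S$-unit theorem to $F_m$. They show that
$X(-1)_{\Gamma_m}=(\M^{\Gamma_m})^*$ is a finitely generated $\Z_p$-module of
rank $r_2[F_m:F]+s_m-1$, where $s_m\leq[F:\Q]$ is the number of $p$-adic primes
of $F_m$. By Nakayama's lemma, $X(-1)$ is finitely generated over $\Lambda$. If
its rank is $\rho$, the structure theorem shows that $X(-1)_{\Gamma_m}$ has
$\Z_p$-rank $\rho[F_m:F]+O(1)$. Hence $\rho=r_2$.
\end{rem}

\section{An Invariant Extension of the Gross Map}\label{sec:main}

We need one congruence. It follows from the familiar description of the norm
group of $\Q_p(\mu_{p^m})$ (Neukirch, \cite{neu}, Chapter V, (1.8)). We prove it
directly, using the integral logarithm of Coleman, \cite{col}, and of Oliver and
Taylor (see \cite{oli}, Chapter 6).

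\begin{lem}\label{lem:norm}
Let $m\geq1$ and $L=\Q_p(\mu_{p^m})$. Then $\log_p\Nm_{L/\Q_p}(u)\in p^m\Z_p$
for all $u\in L^\times$.
\end{lem}

\begin{proof}
Let $\zeta$ generate $\mu_{p^m}$. The uniformiser $1-\zeta$ has norm $p$, so we
may assume that $u$ is a unit. Then $u=f(\zeta)$ for a unit $f$ of the local
ring $R=\Z_p[t]/(t^{p^m}-1)$. As $f(t)^p\equiv f(t^p)\pmod{pR}$, the logarithm
series gives
\[
\log\bigl(f(t)^p/f(t^p)\bigr)=p\,h(t)\quad\mbox{with }h\in R.
\]
Evaluate at each $\xi\in\mu_{p^m}$, add, and divide by $p$:
\[
\sum_{\xi\in\mu_{p^m}}\log_pf(\xi)-\sum_{\xi\in\mu_{p^{m-1}}}\log_pf(\xi)
=\sum_{\xi\in\mu_{p^m}}h(\xi).
\]
The left side is $\log_p\Nm_{L/\Q_p}(u)$. The right side is $p^m$ times the
constant coefficient of $h$.
\end{proof}

\begin{lem}\label{lem:ext}
The map $\ell$ extends to a homomorphism $\lambda:F_\infty^\times\to\Z_p^S$ such
that $\lambda(\gamma b)=\lambda(b)$ for all $b$.
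\end{lem}

\begin{proof}
For $b\in F_m^\times$ put
\[
\lambda(b)=\frac{\ell(\Nm_{F_m/F}\,b)}{[F_m:F]}\in\Q_p^S.
\]
This does not depend on $m$, and it defines a $\Gamma$-invariant homomorphism
extending $\ell$. The $v$-component of the numerator is
$\sum_{w|v}\log_p\Nm_{F_{m,w}/\Q_p}(b)$. Each completion $F_{m,w}$ contains
$\Q_p(\mu_{p^m})$, so this sum lies in $p^m\Z_p$ by Lemma \ref{lem:norm} and the
transitivity of the norm. Since $[F_m:F]$ divides $p^m$, we get
$\lambda(b)\in\Z_p^S$.
\end{proof}

\begin{thm}\label{thm:div}
The group $\Div(\NN^\Gamma)$ is a direct summand of $\gk{F}\otimes\QZ$, with
complement isomorphic to $(\QZ)^{\delta_F}$. In particular, the two groups are
equal if and only if $\delta_F=0$.
\end{thm}

\begin{proof}
Write $D=\Div(\NN^\Gamma)$. As $D$ is a divisible subgroup of $\M^\Gamma$, Lemma
\ref{lem:kummer} gives $D\subset\U\otimes\QZ$.

The map $\lambda\otimes1:\K\to(\QZ)^S$ is $\Gamma$-invariant, so it vanishes on
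$(\gamma-1)\NN=\NN$. On $\U\otimes\QZ$ it coincides with $g\otimes1$. Therefore
\[
D\subset\mathrm{Ker}(g\otimes1)=(\gk{F}\otimes\QZ)\oplus C,
\]
where, in the notation of (\ref{eq:split}), $C$ is the kernel of $g\otimes 1$ on
$W\otimes\QZ$. This kernel is finite because $g$ is injective on $W$. The
divisible group $D$ thus projects trivially to $C$, and
$D\subset\gk{F}\otimes\QZ$.

Finally, a divisible subgroup is a direct summand. We have $D\cong(\QZ)^{r_2}$ by
Lemma \ref{lem:N}, whereas $\gk{F}\otimes\QZ\cong(\QZ)^{r_2+\delta_F}$.
\end{proof}

Hutchinson's theorem now follows, with the isomorphism realised as an equality.

\begin{cor}\label{cor:main}
For every $n\geq1$ we have $\tk\subset\gk{F}/p^n$ inside $F^\times/p^n$, and the
quotient is isomorphic to $(\Z/p^n)^{\delta_F}$. Thus
\[
\tk=\gk{F}/p^n
\]
if and only if the Gross--Jaulent conjecture holds for $(F,p)$.
\end{cor}

\begin{proof}
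By Lemma \ref{lem:kummer}, $q_n(a)=0$ if and only if $a\otimes p^{-n}$ vanishes
in $F^\times\otimes\QZ$, that is, if and only if $a\in\mu(F)(F^\times)^{p^n}$.
Since $\mu(F)\subset\gk{F}$, the subgroup $\gk{F}/p^n$ contains
$\mathrm{Ker}(q_n)$. Also $q_n$ maps it onto $(\gk{F}\otimes\QZ)[p^n]$. Hence
\[
\gk{F}/p^n=q_n^{-1}(\gk{F}\otimes\QZ).
\]
By Theorem \ref{thm:div}, this group contains $q_n^{-1}(\Div(\NN^\Gamma))=\tk$,
and $q_n$ identifies the quotient with
\[
(\gk{F}\otimes\QZ)[p^n]\big/\Div(\NN^\Gamma)[p^n]\cong(\Z/p^n)^{\delta_F}.
\qedhere
\]
\end{proof}

\begin{rem}
When $\delta_F=0$, the isomorphism $\gk{F}/p^n\cong\tk$ is induced by the
inclusion $\gk{F}\subset F^\times\otimes\Z_p$, and this gives its naturality. It
commutes with reduction from level $n+1$ to level $n$ and with automorphisms of
$F$. If $E/F$ is a finite extension with $\delta_E=\delta_F=0$, it also commutes
with the maps induced by $F^\times\subset E^\times$ and by $\Nm_{E/F}$.
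Compatibility with the norm is what the applications to capitulation kernels in
\cite{hut} require.
\end{rem}

\begin{exa}
Suppose that $F$ has a single $p$-adic prime. The norm to $\Q$ of an $S$-unit is
then its local norm at that prime, and it lies in $\pm p^{\Z}$. So $g=0$, and
$\gk{F}=\U$ has rank $r_2$. Corollary \ref{cor:main} gives $\tk=U/p^n$ for all
$n$.
\end{exa}

We end by deducing the inclusion of Kolster from which the proof in \cite{hut}
sets out.

\begin{cor}
$\NN\subset\bigcup_m\gk{F_m}\otimes\QZ$.
\end{cor}

\begin{proof}
The torsion-free module $\NN^*$ embeds in $\Lambda^{r_2}$, so $\NN$ is a
quotient of $(\Lambda^{r_2})^*$. The latter is the union of its subgroups of
$\Gamma_m$-invariants, and these are divisible. Hence
$\NN=\bigcup_m\Div(\NN^{\Gamma_m})$. Since $\Lambda$ is finite over
$\Z_p[[\Gamma_m]]$, replacing $F$ by $F_m$ does not change $\NN$. Now apply
Theorem \ref{thm:div} to each $F_m$.
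\end{proof}

\end{document}
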